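\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\KB}{\mathit{KB}}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\KS}{\mathit{KS}}

\begin{document}

\title{On the hardness of recognizing biclique graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The biclique graph $\KB(G)$ of a graph $G$ is the intersection graph of the maximal induced complete bipartite subgraphs of $G$. Like line graphs, triangular line graphs, and clique graphs, biclique graphs have a characterization in the style of Krausz. The complexity of recognition is known for the first three classes, but for biclique graphs it has been open since Groshaus and Szwarcfiter introduced them. We prove that recognizing biclique graphs is NP-complete. The problem remains NP-complete if the preimage must be bipartite, if it must be chordal, if bicliques need not be induced, or if bicliques are replaced by maximal induced stars. The reductions are from edge coloring of cubic graphs and from 3-SAT.
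\end{abstract}

\section{Introduction}

A basic question about a graph operator is whether its images can be recognized efficiently. For line graphs, Krausz~\cite{krausz} gave a characterization by covers with cliques, and Roussopoulos~\cite{roussopoulos} and Lehot~\cite{lehot} gave linear-time algorithms. Many other operators have a characterization of the same kind, but these need not lead to algorithms. Clique graphs were characterized by Roberts and Spencer~\cite{robertsspencer} in 1971, and more than thirty years later Alc\'on, Faria, de Figueiredo, and Gutierrez~\cite{alcon} proved that recognizing them is NP-complete. Triangular line graphs were characterized by Le~\cite{le}, and Anand, Escuadro, Gera, Hartke, and Stolee~\cite{anand} proved that recognizing them is NP-complete. Lakshmanan, Bujt\'as, and Tuza~\cite{lbt} extended the latter result to $k$-line graphs and $k$-anti-Gallai graphs for $k\ge3$. This paper settles the question for the bipartite counterpart of the clique graph operator.

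\begin{definition}[Biclique Graph]
A \emph{biclique} of a graph $G$ is a maximal set of vertices that induces a complete bipartite graph with both sides nonempty. The \emph{biclique graph} of $G$, denoted $\KB(G)$, has the bicliques of $G$ as its vertices, and two bicliques are adjacent when they share a vertex.

A graph $H$ is a \emph{biclique graph} if $H\cong\KB(G)$ for some graph $G$, called a \emph{preimage} of $H$.
\end{definition}

All graphs are finite and simple. We also treat two variants of the definition. Many authors use the word biclique for a maximal complete bipartite subgraph that need not be induced. We call these \emph{weak bicliques} and write $\KW(G)$ for their intersection graph. The \emph{star graph} $\KS(G)$ is the intersection graph of the maximal sets of vertices that induce a star $K_{1,r}$ with $r\ge1$. Note that $\KW(G)=\KB(G)$ when $G$ is triangle-free, and $\KS(G)=\KB(G)$ when $G$ has no induced $4$-cycle.

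Groshaus and Szwarcfiter~\cite{gs} introduced biclique graphs, characterized them, and left the complexity of recognition open. Later work has concerned necessary conditions (see Groshaus and Montero~\cite{gm}) and restricted classes of preimages. Groshaus and Guedes~\cite{gg} showed that biclique graphs of triangle-free graphs are squares of graphs, and described those of bipartite graphs by partial orders. For preimages of girth at least five, the problem is essentially that of finding a square root of girth at least five, which Farzad and Karimi~\cite{fk} proved NP-complete. This does not decide the unrestricted problem, since a graph with no such root may have a preimage with short cycles. Gomes, Groshaus, Lima, and dos Santos~\cite{stars} characterized star graphs and showed that their recognition is in NP. To our knowledge, recognition has remained open for biclique graphs, for biclique graphs of bipartite graphs, and for star graphs.

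We prove that recognition is NP-complete for each of $\KB$, $\KW$, and $\KS$ (Theorems~\ref{thm:main} and~\ref{thm:star}). Given a cubic graph $F$, we build a graph $H_F$ that has a bipartite preimage if $F$ is $3$-edge-colorable, and has no preimage under $\KB$ or $\KW$ otherwise. Given a 3-CNF formula $\phi$, we build a graph $H_\phi$ that has a chordal preimage if $\phi$ is satisfiable, and has no preimage under $\KB$ or $\KS$ otherwise. Hence biclique graph recognition is NP-hard for every class of preimages that contains all bipartite graphs or all chordal graphs. In contrast, squares of bipartite graphs can be recognized in polynomial time~\cite{lau}.

The main difficulty is to control an arbitrary preimage, which may contain triangles and many more vertices than intended. We show that the square of a path, attached to $H$ at one end, identifies vertices of every preimage and tells us which bicliques contain them. Motwani and Sudan~\cite{ms} used such \emph{tails} to control square roots of graphs, and we borrow the device from them. Our preimages are not square roots, so a different proof is needed. After establishing membership in NP and the properties of tails, we give the two reductions. Both use tails to fix part of the preimage and store the solution in the remaining part, in such a way that the biclique graph does not depend on which solution is stored.

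\section{Blocks and Small Preimages}

We first fix language that covers all three operators. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$.

A \emph{block} of a graph $G$ is an unordered pair $(X;Y)$ of disjoint nonempty vertex sets, its \emph{sides}, such that every vertex of $X$ is adjacent to every vertex of $Y$. We also regard the block as the set $X\cup Y$. Any two of its vertices are at distance at most two in $G$. A \emph{star} is a block $(\{x\};Y)$, written $(x;Y)$. A block $(X;Y)$ \emph{extends to} a block $B$ if $X$ lies in one side of $B$ and $Y$ lies in the other.

\begin{definition}[Model]
A \emph{model} of a graph $H$ is a graph $G$ with a family of blocks whose intersection graph is $H$, such that one of the following holds.
\begin{itemize}
\item \emph{Induced model:} all sides of members of the family are independent sets, and every star with independent sides extends to a member.
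\item \emph{Weak model:} every star extends to a member.
\end{itemize}
We identify the vertices of $H$ with the members of the family.
\end{definition}

The bicliques of $G$ form an induced model of $\KB(G)$, the maximal induced stars form an induced model of $\KS(G)$, and the weak bicliques form a weak model of $\KW(G)$. Moreover, every block with independent sides extends to a biclique, and every block extends to a weak biclique. The proofs below treat the induced and weak cases together. The only difference is that in the induced case we must check independence before extending a block.

A preimage may be much larger than its image, so membership in NP needs an argument. The following lemma adapts the quadratic bound for star graphs from~\cite{stars}.

\begin{lemma}\label{lma:NP}
Let $\Phi\in\{\KB,\KW,\KS\}$, and let $\mathcal G$ be a class of graphs that is closed under induced subgraphs and recognizable in polynomial time. Deciding whether $H\cong\Phi(G)$ for some $G\in\mathcal G$ is in NP.
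\end{lemma}

\begin{proof}
Let $H\cong\Phi(G)$ have $n\ge1$ vertices.

Suppose first that $\Phi=\KB$. Mark the ends of one edge in each biclique, one common vertex of each intersecting pair of bicliques, and one vertex of $B\setminus B'$ for each ordered pair of distinct bicliques $B,B'$. Let $G'$ be induced by the at most $2n^2$ marked vertices. The sets $B\cap V(G')$ induce complete bipartite graphs, none contains another, and every induced complete bipartite subgraph of $G'$ lies in one of them. So they are exactly the bicliques of $G'$, and $\KB(G')\cong H$. The same argument applies to $\KS$.

The certificate is $G'$ together with the isomorphism. To check it, we list the bicliques of $G'$. The induced complete bipartite subgraphs containing an edge $uv$ arise by adding vertices of $(N(u)\setminus N[v])\cup(N(v)\setminus N[u])$, subject only to conditions on pairs of added vertices. The same holds for induced stars. The maximal ones therefore correspond to the maximal independent sets of an auxiliary graph, and these can be listed with polynomial delay~\cite{tsukiyama}. We reject if more than $n$ appear for some edge.

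Now let $\Phi=\KW$. The sides of weak bicliques are exactly the nonempty intersections of one or more sets $N(v)$, and each side determines the opposite side. Deleting an isolated vertex, or one of two vertices with the same neighborhood, does not change $\KW(G)$. After all such deletions the sets $N(v)$ are distinct sides, so at most $2n$ vertices remain. To check this certificate, generate the sides by repeated intersection and reject if more than $2n$ appear.
\end{proof}

\section{Tails and Anchors}

This section describes the gadget shared by both reductions.

\begin{definition}[Graph with Tails]
A \emph{graph with tails} is a graph $H$ whose vertices are partitioned into a \emph{core} and a number of \emph{tails}, with no edges between different tails. Each tail consists of nine vertices $P_1,\dots,P_9$ such that
\begin{enumerate}
\item distinct $P_i$ and $P_j$ are adjacent if and only if $|i-j|\le2$, and
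\item $P_2$ has a neighbor in the core, and $P_3,\dots,P_9$ have none.
\end{enumerate}
In a model of $H$, we speak of \emph{core blocks} and \emph{tail blocks}, and $C$ denotes the union of the core blocks.
\end{definition}

Tails arise from pendant paths.

\begin{observation}\label{obs:path}
Let $w$ be a non-isolated vertex of a graph, and attach a path $w\,t_1\cdots t_{10}$ on ten new vertices. No $t_j$ lies on a cycle, so every biclique containing some $t_j$ is a star. These bicliques are the sets $P_j=N[t_j]$ for $1\le j\le9$, and the maximal induced stars with center $w$, each of which has $t_1$ as a leaf. Among the bicliques other than $P_1,\dots,P_9$, the set $P_1$ meets those containing $w$, the set $P_2$ meets those containing $t_1$, and $P_3,\dots,P_9$ meet none.
\end{observation}

The next lemma is a converse. In any model, a tail provides sets $T$ and $A$ that play the roles of $t_1$ and $w$.

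\begin{lemma}\label{lma:tail}
Let $P_1,\dots,P_9$ be a tail of $H$, and consider an induced or weak model of $H$. Let $T=P_2\cap C$. Then one side of $P_1$ meets $C$ exactly in $T$. If $A$ is the intersection of the other side with $C$, then
\[
N(t)\cap C=A\qquad\text{for every }t\in T.
\]
\end{lemma}

\begin{proof}
We proceed in three steps.

\emph{Step 1: a shortest path follows the tail.} Blocks are connected and $P_2$ meets $C$, so there is a path from $C$ to $P_9$. Let $v_0v_1\cdots v_m$ be a shortest one, with $v_0\in C$. The only members of the model that meet $P_9$ are $P_7,P_8,P_9$, and they miss $C$. Since every edge lies in a member, $m\ge2$.

For $1\le j\le m-1$, extend the induced star $(v_j;\{v_{j-1},v_{j+1}\})$ to a member $B_j$. These members are distinct, because no block contains two vertices at distance three or more. None is a core block, because $v_j\notin C$. As $B_{m-1}$ meets $P_9$ and consecutive $B_j$ intersect, they all belong to the given tail. Write $B_j=P_{f(j)}$. Then $f$ is injective, $f(1)\le2$, $f(m-1)\ge7$, and
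\[
|f(j)-f(k)|\le2\qquad\text{whenever }|j-k|\le2.
\]
In particular, $f$ has more than five terms.

Consider five consecutive terms with middle term $f(j)$. The other four must be $f(j)\pm1$ and $f(j)\pm2$ in some order. Each of $f(j-1)$ and $f(j+1)$ is within two of three other terms among these five, which is not true of $f(j)\pm2$. Hence $f(j\pm1)=f(j)\pm\varepsilon$ for some $\varepsilon\in\{1,-1\}$, and then $f(j\pm2)=f(j)\pm2\varepsilon$. It follows that $f(j)=j+c$ for all $j$, where $c\in\{0,1\}$.

Put $s_j=v_{j-c}$ for $1\le j\le8$. For $2\le j\le7$, the block $P_j$ has $s_j$ in one side and $s_{j-1},s_{j+1}$ in the other. We claim that
\begin{equation}\label{eq:three}
\text{for $j\in\{2,3,4\}$, no member other than $P_{j-1},P_j,P_{j+1}$ contains $s_j$.}
\end{equation}
For $j=3,4$, this holds because $s_j\in P_{j-1}\cap P_{j+1}$. For $j=2$, the fact that $s_2\in P_2\cap P_3$ leaves only $P_4$ to exclude, and $P_4$ contains $s_5$, which is at distance three from $s_2$.

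\emph{Step 2: $s_3$ has no neighbor in $C$.} In the induced case, we first show that for $j\in\{2,3\}$ there is no triangle $u\,s_js_{j+1}$. Both $P_j$ and $P_{j+1}$ contain $s_j$ and $s_{j+1}$, so neither could contain $u$. By~\eqref{eq:three}, the edge $us_j$ would lie in $P_{j-1}$ and the edge $us_{j+1}$ in $P_{j+2}$. This is impossible, since these two blocks are disjoint.

Thus, in both cases, for each $u\in N(s_3)$ the star $(s_3;\{s_2,s_4,u\})$ extends to a member. By~\eqref{eq:three} this member is $P_3$, so $u\notin C$.

\emph{Step 3: the sides of $P_2$ and $P_1$.} The side of $P_2$ that contains $s_2$ lies in $N(s_3)$, so it misses $C$. Hence $T$ lies in the other side, and $T\subseteq N(s_2)$. Conversely, let $t\in N(s_2)\cap C$. By Step 2, the star $(s_2;\{s_3,t\})$ is induced. It extends to $P_2$ or $P_3$, and $P_3$ misses $C$. Therefore
\begin{equation}\label{eq:T}
T=N(s_2)\cap C.
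\end{equation}

Let $t\in T$ and $x\in N(t)\cap C$. In the induced case $T$ is independent, so $x\notin T$, and $x$ is not adjacent to $s_2$ by~\eqref{eq:T}. Thus, in both cases, the star $(t;\{s_2,x\})$ extends to a member. This member has a vertex of $C$ in the same side as $s_2$, so it is neither $P_2$ nor $P_3$. By~\eqref{eq:three}, it is $P_1$.

The set $T$ is nonempty, and every $t\in T$ has a neighbor in $C$ because it lies in a core block. So one side of $P_1$ contains $T$, and the other contains $s_2$ and every set $N(t)\cap C$ with $t\in T$. By~\eqref{eq:T}, the first side meets $C$ exactly in $T$. Every vertex of the second side is adjacent to every $t\in T$, which gives $N(t)\cap C=A$.
\end{proof}

If $P_2$ has only one neighbor in the core, then maximality lets us work with a single vertex of $A$.

\begin{lemma}\label{lma:anchor}
Let $H=\KB(G)$ or $H=\KW(G)$ be a graph with tails. Let $P_1,\dots,P_9$ be a tail in which $P_2$ has exactly one core neighbor $S$. Then there is a vertex $w\in P_1\cap S$ such that
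\begin{enumerate}
\item[(a)] the side of $S$ containing $w$ lies in $P_1$, and the other side is $N(w)\cap C$;
\item[(b)] a core block contains $w$ if and only if it meets $P_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $T$ and $A$ from Lemma~\ref{lma:tail}. Since $S$ is the only core block meeting $P_2$, we have $T\subseteq S$. Fix $t\in T$ and write $S=(L;R)$ with $t\in R$. Then $L\subseteq N(t)\cap C=A$, and so $T\subseteq R$. We claim that
\begin{equation}\label{eq:anchor}
\text{if $x\in A$ is adjacent to $y\in C\setminus T$, then $x\in L$ and $y\in R$.}
\end{equation}
In the induced case $A$ is independent, so $y\notin A$ and $y$ is not adjacent to $t$. Thus, in both cases, the star $(x;\{t,y\})$ extends to a member. The only members containing $t$ are $P_1$, $P_2$, and $S$. Since $y\in C\setminus T$, the vertex $y$ lies neither in $P_2$ nor in the side of $P_1$ containing $t$. So the member is $S$, which proves~\eqref{eq:anchor}.

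Choose any $w\in L$. Then (a) follows from~\eqref{eq:anchor} and $T\subseteq R$.

For (b), one direction holds because $w\in P_1$. For the other, let $(X;Y)\ne S$ be a core block meeting $P_1$. It misses $T$, so we may assume that $X$ contains a vertex $x\in A$. By~\eqref{eq:anchor}, $x\in L$ and $Y\subseteq R$. Hence $w$ is adjacent to every vertex of $Y$. In the induced case, $w$ has no neighbor in $X$, because such a neighbor would lie in $R$ and be adjacent to $x$. The maximality of $(X;Y)$ now gives $w\in X$.
\end{proof}

\section{Encoding a Cubic Graph}

Let $F$ be a cubic graph with edge set $E$, and let $E_v$ be the set of three edges at a vertex $v$. The indices $i$ and $j$ range over the three colors $1,2,3$.

We call the symbols $a_v$ (for $v\in V(F)$), $b_i$, and $y_i$ \emph{anchors}. Each anchor receives a tail, and each core vertex receives a list of anchors. The core vertices and their lists are given in the first two columns of Table~\ref{tbl:core}. The vertex $D_i$ will represent the $i$th color class.

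\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l||l|l}
Core vertex & List of anchors & Left side & Right side\\
\hline
$S(a_v)$ & $a_v$ & $a_v$ & $E_v\cup\{*\}$\\
$S(b_i)$ & $b_i,y_i$ & $b_i$ & $E\cup\{y_i,*\}$\\
$S(y_i)$ & $b_i,y_i$ & $b_i,h_i,*$ & $\{y_i\}$\\
$D_i$ & $b_i,y_i$ & $b_i,h_i$ & $M_i\cup\{y_i\}$\\
$Q$ & $b_1,b_2,b_3$ & $b_1,b_2,b_3$ & $E$\\
$Q_i$ & $b_1,b_2,b_3$ & $b_1,b_2,b_3,h_i$ & $M_i$\\
$U_v$ & $b_1,b_2,b_3,a_v$ & $b_1,b_2,b_3,a_v$ & $E_v$\\
$X_e$, $e=uv\in E$ & $b_1,b_2,b_3,a_u,a_v$ & $b_1,b_2,b_3,a_u,a_v,h_{c(e)}$ & $\{e\}$
\end{tabular}
\caption{\label{tbl:core}The core of $H_F$. The last two columns give the bicliques used in Lemma~\ref{lma:complete}. In the row of $S(w)$, the symbol $*$ denotes the neighbor of $w$ on its pendant path.}
\end{table}

\begin{definition}[The Graph $H_F$]\label{def:HF}
The core of $H_F$ consists of the vertices in Table~\ref{tbl:core}. Any two of them are adjacent, except for the following pairs:
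\begin{enumerate}
\item $D_i$ and $D_j$, for $i\ne j$;
\item $S(y_i)$ and each of $S(y_j)$, $S(b_j)$, $D_j$, for $i\ne j$;
\item $S(y_i)$ and $S(a_v)$, for all $i$ and $v$;
\item $S(a_v)$ and each of $S(a_u)$, $U_u$, for distinct nonadjacent $u,v\in V(F)$;
\item $S(a_v)$ and $X_e$, for $e\notin E_v$.
\end{enumerate}
For each anchor $w$ there is a tail $P^w_1,\dots,P^w_9$. The only core neighbor of $P^w_2$ is $S(w)$. The core neighbors of $P^w_1$ are the vertices whose list contains $w$.
\end{definition}

The graph $H_F$ depends only on $F$, and every proper $3$-edge-coloring of $F$ gives a preimage.

\begin{lemma}\label{lma:complete}
If $F$ is $3$-edge-colorable, then $H_F\cong\KB(G)=\KW(G)$ for some bipartite graph $G$.
\end{lemma}

\begin{proof}
Let $c$ be a proper $3$-edge-coloring. Its color classes $M_1,M_2,M_3$ are perfect matchings, each with at least two edges. Let $G_0$ be the bipartite graph with left vertices $a_v,b_i,h_i$, right vertices $E\cup\{y_1,y_2,y_3\}$, and neighborhoods
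\[
N(a_v)=E_v,\qquad N(b_i)=E\cup\{y_i\},\qquad N(h_i)=M_i\cup\{y_i\}.
\]
Form $G$ by attaching a pendant path on ten new vertices to each anchor.

The right sides of the bicliques of $G_0$ are the nonempty intersections of these neighborhoods, namely
\[
E\cup\{y_i\},\quad M_i\cup\{y_i\},\quad E,\quad M_i,\quad E_v,\quad \{e\}.
\]
The corresponding left sides are their sets of common neighbors. In $G$, the first of these bicliques grows to $N[b_i]$. The others remain maximal, since none has a side consisting of a single anchor. By Observation~\ref{obs:path}, the bicliques of $G$ are therefore those in Table~\ref{tbl:core}, with $S(w)=N[w]$, together with nine for each pendant path. Each biclique in the table contains exactly the anchors on its list, so the tails are attached as in Definition~\ref{def:HF}.

It remains to compare intersections within the table. The biclique $S(y_i)$ meets exactly those that contain $b_i$, which gives exceptions (2) and (3). The biclique $S(a_v)$ meets exactly those that contain an edge of $E_v$. These include every $D_i$ and $Q_i$, because $M_i$ is a perfect matching, and we obtain exceptions (3), (4), and (5). Among the remaining bicliques, $S(b_i)$ meets all others within $E$, and each of $Q,Q_i,U_v,X_e$ meets all others within $\{b_1,b_2,b_3\}$. Finally, $D_1,D_2,D_3$ are pairwise disjoint, which is exception (1).
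\end{proof}

\section{Enforcing a Proper Coloring}

We now recover a coloring from an arbitrary preimage, which need not be bipartite.

\begin{lemma}\label{lma:sound}
If $H_F\cong\KB(G)$ or $H_F\cong\KW(G)$ for some graph $G$, then $F$ is $3$-edge-colorable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lma:anchor} to the tail of each anchor $w$, and denote the resulting vertex of $G$ by $w$ as well. These vertices are distinct, since they lie in blocks of different tails. A core block contains $w$ exactly when $w$ is on its list, and $N(w)\cap C$ is a side of $S(w)$.

The only anchor in $S(a_v)$ is $a_v$, so $a_v$ is adjacent to no other anchor. Hence, in any block containing $a_v$, all anchors lie in the same side. We also have the following:
\begin{equation}\label{eq:choices}
\text{a member that contains $a_v$ and meets some $S(y_i)$ is $U_v$, or $X_e$ with $e\in E_v$.}
\end{equation}
Indeed, any other member containing $a_v$ is $S(a_v)$ or belongs to the tail of $a_v$, and these miss $S(y_i)$.

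For each edge $e=uv$ of $F$, choose a vertex $x_e$ in the side of $X_e$ opposite to its anchors. Then $x_e\in C$, and $x_e$ is adjacent to $a_u,a_v,b_1,b_2,b_3$.

\emph{Claim 1: the side of $U_v$ opposite to $a_v$ contains $x_e$ for every $e\in E_v$.}

Consider the block $(\{a_v,b_1\};\{x_e:e\in E_v\})$. In the induced case both of its sides are independent, the second because it lies in a side of $S(a_v)$. So the block extends to a member. Since $b_1\in S(y_1)$, statement~\eqref{eq:choices} applies to this member. Suppose that it is $X_e$ with $e=uv$, and let $e'\in E_v\setminus\{e\}$. Then $a_u$ lies in the same side as $a_v$, so it is adjacent to $x_{e'}$. Hence $x_{e'}\in S(a_u)\cap X_{e'}$. But $e'\notin E_u$, so these two blocks are disjoint. The member is therefore $U_v$, which proves the claim.

\emph{Claim 2: for every $v$ and $i$, there is an edge $e\in E_v$ with $x_e\in D_i$.}

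Write $D_i=(L;R)$ with $y_i\in R$. Then $L\subseteq N(y_i)\cap C\subseteq S(y_i)$, so $L$ misses $S(a_v)$. In particular, $a_v$ has no neighbor in $L$. The blocks $D_i$ and $S(a_v)$ share a vertex $z$, which must lie in $R$. Since $D_i$ misses $P_1^{a_v}$, Lemma~\ref{lma:anchor}(a) shows that $z$ is adjacent to $a_v$.

Thus $(z;L\cup\{a_v\})$ is a star, with independent sides in the induced case. It extends to a member, which by~\eqref{eq:choices} is $U_v$ or some $X_e$ with $e\in E_v$. By Claim 1 and the choice of the vertices $x_e$, the side of this member opposite to $a_v$ contains some $x_e$ with $e\in E_v$. This $x_e$ is adjacent to every vertex of $L$.

In the weak case, the maximality of $D_i$ now gives $x_e\in R$. In the induced case, we must also check that $R\cup\{x_e\}$ is independent. The vertex $b_i$ lies in $S(y_i)$ but not in $P_1^{y_i}$, so it is adjacent to $y_i$. Since $b_i\in D_i$, it follows that $b_i\in L$. Hence $R\cup\{x_e\}\subseteq N(b_i)\cap C$, which is a side of $S(b_i)$ and is independent. This proves the claim.

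Let $M_i=\{e\in E:x_e\in D_i\}$. These three sets are pairwise disjoint, because the blocks $D_i$ are. By Claim 2, each of them contains one of the three edges at every vertex of $F$. So each contains exactly one, and $M_1,M_2,M_3$ partition $E$ into perfect matchings.
\end{proof}

These lemmas give the main theorem.

\begin{theorem}\label{thm:main}
Recognizing biclique graphs is NP-complete. So is recognizing the graphs of the form $\KW(G)$.
\end{theorem}

\begin{proof}
Both problems are in NP by Lemma~\ref{lma:NP}. Holyer~\cite{holyer} proved that it is NP-complete to decide whether a cubic graph $F$ is $3$-edge-colorable. The graph $H_F$ can be built from $F$ in polynomial time. By Lemmas~\ref{lma:complete} and~\ref{lma:sound}, for each of the two operators, $H_F$ has a preimage if and only if $F$ is $3$-edge-colorable.
\end{proof}

Whenever $H_F$ has a preimage, it has a bipartite one. So the same reduction applies to restricted preimages.

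\begin{corollary}\label{cor:bip}
Let $\mathcal G$ be any class that contains all bipartite graphs. Deciding whether $H\cong\KB(G)$ for some $G\in\mathcal G$ is NP-hard. It is NP-complete when $\mathcal G$ is the class of bipartite graphs or of triangle-free graphs.
\end{corollary}

The bipartite case can be restated for lattices, in the spirit of the description by partial orders in~\cite{gg}. The \emph{complementation graph} of a finite lattice has the elements other than $0$ and $1$ as vertices, with $x$ adjacent to $y$ when $x\wedge y=0$ and $x\vee y=1$.

\begin{corollary}
Deciding whether a graph is the complementation graph of a finite lattice is NP-complete.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:bip}, it suffices to show that complementation graphs are exactly the complements of biclique graphs of bipartite graphs.

Order the bicliques of a bipartite graph by inclusion of left sides, which is reverse inclusion of right sides, and add new elements $0$ and $1$. Both the left sides and the right sides are closed under nonempty intersection. So this is a lattice in which two bicliques have meet $0$ exactly when their left sides are disjoint, and join $1$ exactly when their right sides are disjoint.

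Conversely, let $W$ be the set of elements other than $0$ and $1$ in a finite lattice. Take a left and a right copy of $W$, and join $x$ on the left to $y$ on the right when $x\le y$. Each $z\in W$ gives a biclique $(\{x\in W:x\le z\};\{y\in W:y\ge z\})$. Every block extends to one of these, by taking $z$ to be the join of its left side. The bicliques given by $z$ and $z'$ are disjoint exactly when $z\wedge z'=0$ and $z\vee z'=1$.
\end{proof}

\section{Chordal Preimages and Star Graphs}

The first reduction relies on $4$-cycles in the preimage, so it does not apply to star graphs. Our second reduction uses split graphs with pendant paths, and stores a truth assignment in the neighborhood of one vertex.

\subsection{Patterns}

Let $K$ be a finite set. A \emph{pattern} is an ordered pair $(I,J)$ of disjoint $2$-element subsets of $K$. A set $Z\subseteq K$ \emph{shows} $(I,J)$ if $I\subseteq Z$ and $J\cap Z=\emptyset$. We will forbid some patterns and ask whether every other pattern is shown by a set that shows no forbidden one. This is a form of the minimality problem for constraint networks, whose hardness was studied by Gottlob~\cite{gottlob}. We prove the version we need directly.

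Let $\phi$ be a 3-CNF formula. Let $K$ consist of four elements $p,p',q,q'$ and, for the $j$th clause, four elements $\ell_{j,1},\ell_{j,2},\ell_{j,3},d_j$. The elements $\ell_{j,k}$ stand for the three occurrences of literals in that clause.

\begin{definition}[Valid Set]
The \emph{forbidden} patterns are
\begin{enumerate}
\item[(a)] $(\{p,p'\},\{\ell_{j,1},d_j\})$ for each $j$;
\item[(b)] $(\{p,d_j\},\{\ell_{j,2},\ell_{j,3}\})$ for each $j$;
\item[(c)] $(\{\ell,\ell'\},\{q,q'\})$ whenever $\ell,\ell'$ are occurrences of complementary literals.
\end{enumerate}
A subset of $K$ is \emph{valid} if it shows no forbidden pattern. The \emph{special} pattern is $(\{p,p'\},\{q,q'\})$.
\end{definition}

\begin{lemma}\label{lma:patterns}
The special pattern is shown by a valid set if and only if $\phi$ is satisfiable. Every pattern that is neither special nor forbidden is shown by a valid set.
\end{lemma}

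\begin{proof}
Let $Z$ be a valid set that shows the special pattern. By (a) and (b), it contains an occurrence from every clause. By (c), no two of its occurrences are complementary. So $\phi$ is satisfiable. Conversely, given a satisfying assignment, let $Z$ consist of $p$, $p'$, the true occurrences, and those $d_j$ for which $\ell_{j,1}$ is false. This set is valid and shows the special pattern.

Now let $(I,J)$ be neither special nor forbidden. If $I$ is not the first pair of any forbidden pattern, take $Z=I$. If $J$ is not the second pair of any forbidden pattern, take $Z=K\setminus J$. Otherwise, there are three cases.
\begin{itemize}
\item If $I=\{\ell,\ell'\}$, then $J\ne\{q,q'\}$, so $q\notin J$. Take $Z=I\cup\{q\}$.
\item If $I=\{p,d_j\}$, then one of $\ell_{j,2},\ell_{j,3}$ is not in $J$. Add it to $I$ to form $Z$.
\item If $I=\{p,p'\}$, then $J=\{\ell_{j,2},\ell_{j,3}\}$ for some $j$. Take $Z=K\setminus(J\cup\{d_j\})$.
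\end{itemize}
In the first two cases, only one forbidden pattern has its first pair inside $Z$, and its second pair meets $Z$. In the third, only one forbidden pattern has its second pair disjoint from $Z$, and its first pair contains $d_j\notin Z$. So $Z$ is valid and shows $(I,J)$.
\end{proof}

\subsection{Encoding the Patterns}

\begin{definition}[The Graph $H_\phi$]
The core of $H_\phi$ has a vertex $S_u$ for each $u\in K$ and a vertex $S_{uv}$ for each ordered pair of distinct $u,v\in K$. Any two core vertices are adjacent, except for $S_{uv}$ and $S_{u'v'}$ when $(\{u,u'\},\{v,v'\})$ is a forbidden pattern.

For each $u\in K$ there is a tail $P^u_1,\dots,P^u_9$. The core neighbors of $P^u_2$ are $S_u$ and all $S_{uv}$. The core neighbors of $P^u_1$ are $S_u$, all $S_{uv}$, and all $S_{vu}$.
\end{definition}

\begin{lemma}\label{lma:chordal}
If $\phi$ is satisfiable, then $H_\phi\cong\KB(G)=\KS(G)$ for some chordal graph $G$.
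\end{lemma}

\begin{proof}
Start with a complete graph on $K$. For each nonempty valid set $Z$, add a vertex $z_Z$ with neighborhood $Z$. To each $u\in K$, attach a pendant path on ten new vertices, and let $t_u$ be the neighbor of $u$ on it. The resulting graph $G$ is chordal, so its bicliques are its maximal induced stars.

No induced star with two leaves has a center $z_Z$. So, apart from the nine stars along each path, the bicliques are obtained from a center $u\in K$ and a maximal independent subset of $N(u)$. They are
\[
S_u=\bigl(u;\{t_u\}\cup\{z_Z:u\in Z\}\bigr),\qquad
S_{uv}=\bigl(u;\{t_u,v\}\cup\{z_Z:u\in Z,\ v\notin Z\}\bigr).
\]
Here $S_u$ is maximal because $K$ is valid and $z_K$ is adjacent to all of $K$. By Observation~\ref{obs:path}, the tails are attached as in $H_\phi$.

Two core stars with a common index share that vertex of $K$. For distinct $u,v,w$, the stars $S_u$ and $S_v$ share $z_K$, and the stars $S_u$ and $S_{vw}$ share $z_{K\setminus\{w\}}$. For distinct $u,v,u',v'$, the stars $S_{uv}$ and $S_{u'v'}$ meet exactly when a valid set shows $(\{u,u'\},\{v,v'\})$. By Lemma~\ref{lma:patterns}, this happens exactly when that pattern is not forbidden.
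\end{proof}

\begin{lemma}\label{lma:satisfy}
If $H_\phi$ has an induced model, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $T_u$ and $A_u$ be the sets given by Lemma~\ref{lma:tail} for the tail of $u$. The sets $A_u$ are independent and pairwise disjoint. We record two facts about distinct $u,v\in K$.
\begin{enumerate}
\item[(i)] One side of $S_{uv}$ is $S_{uv}\cap A_u$, and the other side meets $A_v$.
\item[(ii)] If $x\in A_u$ and $y\in A_v$ have a common neighbor, then they are adjacent.
\end{enumerate}
For (i), the block $S_{uv}$ contains a vertex $t\in T_u$, and the side opposite to $t$ lies in $N(t)\cap C=A_u$. Since $A_u$ is independent, the side containing $t$ misses $A_u$. Also, $S_{uv}$ meets $P^v_1$ but not $P^v_2$, so it meets $A_v$. For (ii), suppose that $x$ and $y$ are not adjacent. Then they are the leaves of an induced star, so they lie in the same side of some member. That member meets $P^u_1$ and $P^v_1$, so it is $S_{uv}$ or $S_{vu}$, which contradicts (i).

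The special pattern is not forbidden, so there is a vertex $z\in S_{pq}\cap S_{p'q'}$. No block $P^u_1$ meets both of these blocks, so $z$ lies in no $P_1^u$. Using (i), choose
\[
x_p\in S_{pq}\cap A_p,\quad x_q\in S_{pq}\cap A_q,\quad
x_{p'}\in S_{p'q'}\cap A_{p'},\quad x_{q'}\in S_{p'q'}\cap A_{q'}.
\]
Then $z$ is adjacent to $x_p$ and $x_{p'}$, but not to $x_q$ or $x_{q'}$. Moreover, $x_px_q$ and $x_{p'}x_{q'}$ are edges. By (ii), $x_p$ is adjacent to $x_{p'}$, and then also to $x_{q'}$.

For each remaining $v\in K$, take a vertex $y\in S_{pq}\cap S_{vq}$. It is not in $A_p$, because $S_{vq}$ misses $P^p_1$. It is not in $A_v$, because $S_{pq}$ misses $P^v_1$. By (i), $y$ is adjacent to $x_p$ and to some vertex $x_v\in A_v$. By (ii), $x_v$ is adjacent to $x_p$. We have now chosen $x_u\in A_u$ for every $u\in K$, with $x_p$ adjacent to all the others. By (ii) again, these vertices form a clique.

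Let $Z=\{u\in K:z\text{ is adjacent to }x_u\}$. This set shows the special pattern. Let $u\in Z$, $v\notin Z$, and $t\in T_u$. The vertices $z$ and $x_v$ lie in $C\setminus A_u$, so neither is adjacent to $t$. Hence $(x_u;\{t,x_v,z\})$ is an induced star. It extends to a member that meets both $P^u_2$ and $P^v_1$, and the only such member is $S_{uv}$. Thus
\[
z\in S_{uv}\qquad\text{whenever }u\in Z\text{ and }v\notin Z.
\]
If $Z$ showed a forbidden pattern $(\{u,u'\},\{v,v'\})$, then $z$ would lie in the disjoint blocks $S_{uv}$ and $S_{u'v'}$. So $Z$ is valid, and $\phi$ is satisfiable by Lemma~\ref{lma:patterns}.
\end{proof}

\begin{theorem}\label{thm:star}
Recognizing star graphs is NP-complete. So is recognizing biclique graphs of chordal graphs.
\end{theorem}

\begin{proof}
Both problems are in NP by Lemma~\ref{lma:NP}. The graph $H_\phi$ has $O(|K|^2)$ vertices and can be built in polynomial time. If $\phi$ is satisfiable, then $H_\phi$ belongs to both classes by Lemma~\ref{lma:chordal}. Every graph in either class has an induced model, so the converse follows from Lemma~\ref{lma:satisfy}.
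\end{proof}

Lemma~\ref{lma:satisfy} does not use maximality, so the proof also covers every operator between $\KS$ and $\KB$.

\begin{corollary}
Let $\mathcal C$ be a class of complete bipartite graphs that contains all stars, and let $\mathcal G$ be a class that contains all chordal graphs. It is NP-hard to decide whether a given graph is the intersection graph of the maximal vertex sets inducing a member of $\mathcal C$ in some $G\in\mathcal G$.
\end{corollary}

\begin{proof}
These maximal sets always form an induced model, and in a chordal graph they are the maximal induced stars. Apply Lemmas~\ref{lma:chordal} and~\ref{lma:satisfy}.
\end{proof}

\section{Conclusion}

Unless $\mathrm P=\mathrm{NP}$, no characterization of biclique graphs or star graphs can be tested in polynomial time. In this respect both classes behave like clique graphs and triangular line graphs, and unlike line graphs.

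The graphs $H_F$ and $H_\phi$ contain large cliques, and our proofs do not determine the complexity for inputs of bounded clique number or bounded degree. They also do not apply to edge-biclique graphs, in which two bicliques are adjacent only when they share an edge. For that operator, the bicliques along a pendant path no longer meet all bicliques through its point of attachment, so a replacement for Lemma~\ref{lma:tail} would be needed.

\end{document}
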